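\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\newcommand{\kk}{\Bbbk}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\dd}{\mathscr{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ch}{\mathrm{SS}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\oB}{\overline{B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

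\title[Preservation of holonomicity]{A short proof of preservation of holonomicity for modules over Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellamy, Etingof and Thompson proved that pull-back and push-forward along melys morphisms preserve holonomic modules over sheaves of Cherednik algebras. They assume two properties of these modules, which they verify under a restriction on the parameter $\bc$. We give a shorter proof that works for every $\bc$. Open embeddings are handled by varying a filtration and applying Gabber's theorem. We deduce that holonomicity depends only on the underlying complex of $\OO$-modules, which removes any need to analyse melys morphisms.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Let $W$ be a finite group and $X$ a smooth $W$-variety over an algebraically closed field $\kk$ of characteristic zero. The sheaves of Cherednik algebras $\sH_X=\sH_{\omega,\bc}(X,W)$, defined by Etingof \cite{Et}, deform $\dd_X\rtimes W$. They depend on a twist $\omega$ and on an invariant function $\bc$ of the \emph{reflections} $(w,Z)$, where $w\in W$ and $Z$ is a codimension one component of $X^w$. Holonomic modules over these algebras were defined by Losev \cite{Lo}. Their functoriality was studied by Thompson \cite{Th} and by Bellamy, Etingof and Thompson \cite{BET}. As in the main results of \cite{BET}, \emph{the twist $\omega$ is taken to be Zariski locally trivial.}

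\subsection{Melys morphisms}

An equivariant morphism $\varphi\colon Y\to X$ of smooth varieties is \emph{$\bc$-melys} if $w$ fixes $\varphi^{-1}(Z)$ pointwise whenever $\bc(w,Z)\neq0$. Put $\sH_Y=\sH_{\varphi^*\omega,\varphi^*\bc}(Y,W)$. The functors of \cite[\S3]{BET} are
\begin{align*}
\varphi^!N&=\sH_{Y\to X}\otimes^L_{\varphi^{-1}\sH_X}\varphi^{-1}N\,[\dim Y-\dim X],\\
\varphi_+M&=R\varphi_*(\sH_{X\leftarrow Y}\otimes^L_{\sH_Y}M).
\end{align*}
Here the transfer bimodule $\sH_{Y\to X}$ is $\varphi^*\sH_X$. The bimodule $\sH_{X\leftarrow Y}$ is obtained in the same way from the opposite algebra, up to a twist by canonical bundles. Our goal is the following result.

\begin{thm}\label{thm:main}
Let $\bc$ be arbitrary and let $\varphi\colon Y\to X$ be $\bc$-melys. Then $\varphi^!$ sends $D^b_{\Hol}(\sH_X)$ to $D^b_{\Hol}(\sH_Y)$, and $\varphi_+$ sends $D^b_{\Hol}(\sH_Y)$ to $D^b_{\Hol}(\sH_X)$.
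\end{thm}

This is \cite[Theorem~1.3]{BET} without its two standing hypotheses: that holonomic modules have finite length, and that irreducible ones extend locally across divisors. These are verified in \cite{BET} under a genericity condition on $\bc$. We use neither.

The actions of $\sH_Y$ on the transfer bimodules are presupposed by the statement. Our proof applies to any such actions extending those of $\OO_Y$. Remark~\ref{rem:glue} records a caveat about their global existence.

\subsection{Open embeddings}

The essential case is that of a principal open set $X_f=(f\neq0)$.

\begin{thm}\label{thm:open}
Let $X$ be affine and $f\in\OO(X)^W$. Every holonomic module over $\Gamma(X_f,\sH_X)$ is holonomic over $\Gamma(X,\sH_X)$.
\end{thm}

A holonomic Cherednik module can have dimension less than $\dim X$, so the usual dimension count does not prove this. Instead we let the shift $u\colon s\mapsto s-1$ act on $M[s]f^s$, and give $u$ a degree $r\ge0$. For $r=0$ the resulting characteristic variety is isotropic by inspection. Isotropy passes from $r$ to slightly larger values by taking a limit. It passes to $r$ from slightly smaller values by Gabber's theorem. For $r\gg0$ it yields both a $b$-function and the holonomicity of $M$ on $X$.

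\subsection{Preservation of holonomicity}

Call a complex in $D^b_{\mathrm{qc}}(\OO_X)$ \emph{$\OO$-constructible} if every irreducible closed subvariety of $X$ has a dense open subset on which the derived pull-back of the complex has coherent cohomology.

\begin{thm}\label{thm:criterion}
A complex in $D^b_{\mathrm{qc}}(\sH_X)$ has holonomic cohomology if and only if it is $\OO$-constructible.
\end{thm}

The assertion about $\varphi^!$ follows at once. The assertion about $\varphi_+$ reduces to the direct image of a $\dd$-module along a projection.

\subsection{Earlier work}

Open embeddings were first considered in \cite{Th}, for rational Cherednik algebras with generic parameters. The original version of \cite{BET} treated all $\bc$ using results of \cite{Lo}, whose proof was later found to have a gap. The revised version, to which we refer, obtains its two hypotheses from quantum Hamiltonian reduction. It also reports that Losev can prove finite length for all $\bc$. It then constructs $b$-functions over $\kk(s)$, linearizes melys morphisms \'etale locally using Kashiwara's equivalence, factors the linear ones using the Shephard--Todd classification, and applies a Fourier transform. None of these steps is needed here. The results we quote are listed in \S\ref{sec:conv}.

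Several of our tools are borrowed. The module $M[s]f^s$ is Bernstein's \cite{Be}, and was adapted to Cherednik algebras in \cite{BET}. Obtaining the $b$-function as a minimal polynomial on a holonomic quotient is Kashiwara's idea \cite{Ka}. The variety in Step~1 of Proposition~\ref{prop:walk} comes from \cite{Ka,Gi}. Families of filtrations and their characteristic varieties are the subject of Laurent's theory of slopes \cite{La}. Lemma~\ref{lem:fan} is the standard Gr\"obner fan argument \cite{MR,ACG}, which Smith \cite{Sm} used to carry dimension bounds from one filtration to another. Coisotropy within a symplectic leaf is used in \cite{Lo}. Section~\ref{sec:charts} is a coordinate version of arguments in \cite{BE}, \cite{GGOR} and \cite[\S8]{BET}. Theorem~\ref{thm:criterion} is modelled on the criterion \cite[Theorem~3.3.1]{HTT} for $\dd$-modules.

\section{Sheaves of Cherednik algebras}

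This section fixes notation and proves two geometric lemmas.

\subsection{Conventions}\label{sec:conv}

Varieties are separated and may be disconnected. Every $W$-variety is covered by $W$-stable affine open sets, and the action need not be faithful. Modules are quasi-coherent. If $X$ is affine we write $\HH=\HH_X=\Gamma(X,\sH_X)$ and identify modules with their global sections. A subscript $f$ denotes localization at $f\in\OO(X)^W$.

The sheaf $\sH_X$ is generated, inside the rational sections of $\dd_\omega\rtimes W$, by $\OO_X$, $W$ and the Dunkl operators
\begin{equation}\label{eq:Dunkl}
D_v=v+\sum_{(w,Z)}\frac{2\bc(w,Z)}{1-\lambda_{w,Z}}\,\frac{v(f_Z)}{f_Z}\,(w-1).
\end{equation}
Here $v\in\dd_\omega$ has order at most one, $v(g)=[v,g]$, $f_Z$ is a local equation of $Z$, and $\lambda_{w,Z}$ is the eigenvalue of $w$ on the conormal bundle of $Z$. We use the following published results.

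\begin{enumerate}
\item[(F1)] For $X$ affine, the order filtration $F$ satisfies $\gr\HH=\OO(T^*X)\rtimes W$ \cite[\S2]{Et}. Hence $\HH$ is Noetherian of finite global dimension, and is projective over $\OO(X)$ on either side.
\item[(F2)] The algebra $\HH^{\mathrm{op}}$ is isomorphic to a Cherednik algebra of $(X,W)$, by a filtered map that fixes functions and negates symbols of order one \cite[Lemma~4.1]{Th}. The new twist differs from $-\omega$ by a linear combination of classes of line bundles, so it is locally trivial.
\item[(F3)] (Gabber \cite{Ga}.) Let $A$ be a flat $\kk[\hbar]/(\hbar^2)$-algebra such that $A/\hbar A$ is commutative and finitely generated. Let $E$ be a finitely generated $A$-module, flat over $\kk[\hbar]/(\hbar^2)$. Then the radical of the annihilator of $E/\hbar E$ in $A/\hbar A$ is closed under the bracket $\hbar^{-1}[-,-]$.
\item[(F4)] Direct images of algebraic $\dd$-modules preserve complexes with holonomic cohomology \cite[Theorem~3.2.3]{HTT}.
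\end{enumerate}

\subsection{Singular support}

A differential form \emph{vanishes on} a subvariety if its pull-back to the smooth locus of that subvariety is zero. This is a condition at generic points. In characteristic zero it can therefore be tested after a dominant morphism. Part (ii) below is well known; compare \cite[Proposition~1.3.30]{CG}.

\begin{lem}\label{lem:forms}
Let $\beta$ be a regular form and $g$ a regular function on a smooth variety, and let $\Sigma$ be an irreducible subvariety.
\begin{enumerate}
\item[(i)] If $g|_\Sigma\neq0$ and $\beta\wedge dg$ vanishes on $\Sigma$, then $\beta$ vanishes on $\Sigma\cap(g=0)$.
\item[(ii)] If $\beta$ vanishes on $\Sigma$, then it vanishes on every subvariety of $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
A component of $\Sigma\cap(g=0)$ is dominated by a prime divisor $D$ in the normalization of $\Sigma$. Let $e>0$ be the order of $g$ along $D$. The zero form $\beta\wedge dg/g$ has residue $\pm e\beta|_D$ along $D$, which proves (i). Locally, any proper closed subvariety of $\Sigma$ lies in some $\Sigma\cap(g=0)$ with $g|_\Sigma\ne0$. So (ii) follows from (i) by induction on $\dim\Sigma$.
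\end{proof}

Let $\alpha$ be the Liouville form on $T^*X$. For a coherent $\sH_X$-module $M$, let $\Ch(M)\subset T^*X$ be the support of $\gr M$ for a good filtration. The module is \emph{holonomic} if $\Ch(M)$ is isotropic, that is, if $d\alpha$ vanishes on it. The definition in \cite{Lo,BET} asks that $d\alpha$ vanish on the part of $\Ch(M)$ over each symplectic leaf of $(T^*X)/W$. By Lemma~\ref{lem:forms}(ii), the two definitions agree and holonomic modules form a Serre subcategory.

Suppose that $V$ is affine and $\OO(V)$ is non-negatively graded, with corresponding action $p\mapsto t\cdot p$. For $\Sigma\subset V$ closed, let $\lim\Sigma$ be the fibre at $t=0$ of the closure of
\[
\{(t\cdot p,t)\mid p\in\Sigma,\ t\ne0\}\subset V\times\A^1.
\]
It has the same dimension as $\Sigma$, and is cut out by the top degree parts of the functions vanishing on $\Sigma$. If $\OO(V)$ is filtered by degree and $E$ is an $\OO(V)$-module with a good filtration, then
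\begin{equation}\label{eq:lim}
\Supp\gr E=\lim\Supp E.
\end{equation}
Indeed, both sides turn extensions into unions, and they agree when $E$ is the quotient of $\OO(V)$ by a prime ideal.

\subsection{Involutivity}

Since $\gr\HH$ is not commutative, (F3) needs a small adjustment.

\begin{lem}\label{lem:Gabber}
Let $V$ be an affine Poisson $W$-variety and $R$ a flat $\kk[\hbar]$-algebra with $R/\hbar R=\OO(V)\rtimes W$. Assume that $\hbar^{-1}[-,-]$ induces the Poisson bracket on $\OO(V)^W$. If $E$ is a finitely generated $R$-module without $\hbar$-torsion, then the invariant functions vanishing on $\Supp E/\hbar E$ are closed under the Poisson bracket.
\end{lem}

\begin{proof}
Let $R'\subset R$ be the preimage of $\OO(V)^W$. By assumption $[R',R']\subset\hbar R'$. The commutative algebra $R'/\hbar R'$ is an extension of $\OO(V)^W$ by the square-zero ideal $\hbar R/\hbar R'\cong R/R'$. This ideal is a finite $\OO(V)^W$-module, so $R'/\hbar R'$ is finitely generated. The module $E/\hbar E$ is also finite over $\OO(V)^W$. Apply (F3) to $R'/\hbar^2R'$ and $E/\hbar^2E$.
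\end{proof}

\section{Modules supported on a subvariety}\label{sec:charts}

In this section we describe a module near a general point of its support. Let $X$ be affine, $Z\subset X$ an irreducible closed subvariety, and $K\subset W$ the pointwise stabilizer of $Z$. To \emph{shrink} means to replace $(X,Z)$ by $(X_f,Z\cap X_f)$, where $f$ is invariant and $f|_Z\neq0$. Shrinking can remove any $W$-stable closed set not containing $Z$, and hence any proper closed subset of $Z$.

\subsection{Charts}

\begin{defn}
A \emph{chart} for $Z$ is a connected $K$-stable affine open set $X'$ with $X'\cap WZ=Z$, together with \'etale coordinates $z_1,\dots,z_d,x_1,\dots,x_n$ on $X'$, such that:
\begin{enumerate}
\item[(a)] the $z_i$ are $K$-invariant, and the $x_j$ span a $K$-module and generate the ideal of $Z$;
\item[(b)] points of $X'$ have stabilizer in $K$, and each reflection hypersurface of $X'$ is defined by a linear form in the $x_j$;
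\item[(c)] $\omega$ is $K$-equivariantly trivial on $X'$;
\item[(d)] $\OO(Z)$ is finite over a subalgebra $A=\kk[z][g^{-1}]$ of $\OO(X')$, where $g\in\kk[z]$.
\end{enumerate}
\end{defn}

For $Z$ smooth, let $\CC_Z$ be the Serre subcategory of finitely generated $\HH$-modules with singular support in $W\cdot T^*_ZX$. These modules are holonomic.

\begin{lem}\label{lem:chart}
After shrinking, $Z$ has a chart. If $M$ is a holonomic module supported on $WZ$, we may arrange at the same time that $M\in\CC_Z$.
\end{lem}

\begin{proof}
Shrink so that $WZ$ is smooth and every component of $\Ch(M)$ dominates a translate of $Z$. A component dominating $Z$ is conic and isotropic, so $\alpha$ vanishes on it. Its projection to $Z$ is generically smooth, so it lies in $T^*_ZX$. Thus $M\in\CC_Z$, and this persists under further shrinking.

Since $X\to X/W$ is finite, there are $z_i\in\OO(X)^W$ that restrict to a transcendence basis of $\kk(Z)$. Let $p\in Z$ be general, so that $W_p=K$. Lift the conormal space of $Z$ at $p$ to a $K$-submodule of the ideal of $Z$, with basis $x_j$. Then $(z,x)$ is $K$-equivariant and \'etale at $p$. For $w\in K$, the set $X^w$ agrees near $p$ with the preimage of the $w$-fixed subspace, since one contains the other and both are smooth of the same dimension. So (a) and (b) hold on a small $K$-stable affine neighbourhood $X'$ of $p$ that meets no other translate of $Z$. We obtain (c) by averaging a local flat connection over $K$. Finally, shrink so that $Z\subset X'$, and invert a suitable $g\in\kk[z]$ to obtain (d).
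\end{proof}

Fix a chart for the rest of the section, and let $\HH'$ be the Cherednik algebra of $(X',K)$ with the restricted parameters. By (b), the terms of \eqref{eq:Dunkl} with $w\notin K$ have no poles on $X'$. Inside the rational sections of $\dd_\omega\rtimes W$, this gives the inclusions from left to right in
\begin{equation}\label{eq:restrict}
\OO(X')\otimes_{\OO(X)}F_i\HH=F_i\HH'\cdot\kk W,\qquad
F_i\HH\otimes_{\OO(X)}\OO(X')=\kk W\cdot F_i\HH'.
\end{equation}
They are equalities because both sides have the same symbols. Hence, for any $\HH$-module $M$, the restriction $M'=\OO(X')\otimes_{\OO(X)}M$ is an $\HH'$-module. Good filtrations restrict to good filtrations, so $\Ch(M')=\Ch(M)|_{X'}$ if $M$ is finitely generated.

Let $y_j\in\HH'$ be the Dunkl operator of $\partial/\partial x_j$. By (b) and \eqref{eq:Dunkl}, the algebra $\HH'$ also contains $\partial_i=\partial/\partial z_i$ and the Euler field
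\begin{equation}\label{eq:Euler}
\theta=\sum_jx_j\frac{\partial}{\partial x_j}=\sum_jx_jy_j+\kappa,\qquad\text{where }\kappa\in\kk K.
\end{equation}
We have $[\theta,x_j]=x_j$ and $[\theta,y_j]=-y_j$. Both $\theta$ and the $y_j$ commute with $A$. Write $\zeta_i,\eta_j$ for the symbols of $\partial_i,y_j$, so that $T^*_ZX=(x=\zeta=0)$.

The $\partial_i$ commute with the $x_j$. Therefore \eqref{eq:restrict} makes
\[
P_Z=\HH\otimes_{\OO(X)}\OO(Z)\quad\text{and}\quad{}_ZP=\OO(Z)\otimes_{\OO(X)}\HH
\]
into an $(\HH,\dd(Z))$-bimodule and a $(\dd(Z),\HH)$-bimodule respectively. Since $\gr P_Z=\kk W\otimes\OO(Z)[\eta,\zeta]$, the first is free over $\dd(Z)$. It defines adjoint functors
\[
\Delta(E)=P_Z\otimes_{\dd(Z)}E,\qquad M^\natural=\Hom_{\HH}(P_Z,M).
\]
As an $\OO(Z)$-module, $M^\natural$ is the common kernel of the $x_j$ on $M'$. By the Koszul resolution, this is $\Tor_n^{\OO(X)}(\OO(Z),M)$. It is non-zero if $M$ is non-zero and supported on $WZ$.

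\subsection{A finiteness criterion}

\begin{prop}\label{prop:local}
For an $\HH$-module $M$ supported on $WZ$, the following are equivalent:
\begin{enumerate}
\item[(i)] $M\in\CC_Z$;
\item[(ii)] each $\Tor_i^{\OO(X)}(\OO(Z),M)$ is finite over $\OO(Z)$;
\item[(iii)] $M^\natural$ is finite over $\OO(Z)$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with an argument in the style of Casselman and Osborne \cite{CO}. Let $\mu$ be the minimal polynomial of $\kappa$. By \eqref{eq:Euler}, left multiplication by $\theta$ on the right module $\HH'/\sum x_j\HH'$ is killed by $\mu$. This endomorphism lifts to the Koszul resolution as $\theta+i$ in degree $i$. Hence
\begin{equation}\label{eq:CO}
\mu(\theta+i)\,H_i(x;Q)=0
\end{equation}
for the Koszul homology of any $\HH'$-module $Q$.

Let $M'_k\subset M'$ consist of the elements killed by all monomials of degree $k$ in the $x_j$. These subspaces exhaust $M'$ and are stable under $\OO(X')$, $K$, $\theta$ and the $\partial_i$. Monomials of degree $k$ map $M'_{k+1}$ to $M'_1=H_n(x;M')$. So \eqref{eq:CO} shows that $\mu(\theta+n+k)$ kills $M'_{k+1}/M'_k$. Thus $M'$ is the direct sum of the generalized eigenspaces of $\theta$, and each eigenspace lies in some $M'_k$.

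(i)$\Rightarrow$(ii). The $x_j$ and $\zeta_i$ act nilpotently on $\gr M'$, so $\gr M'$ is finite over $A[\eta]$. Hence $M'$ is spanned over $A$ by monomials in the $y_j$ applied to finitely many generalized eigenvectors. Each generalized eigenspace is therefore finite over $A$. By \eqref{eq:CO}, only finitely many of them contribute to $H_i(x;M')=\Tor_i^{\OO(X)}(\OO(Z),M)$.

(ii)$\Rightarrow$(iii). Take $i=n$.

(iii)$\Rightarrow$(i). The quotient $M'_{k+1}/M'_k$ embeds in a finite sum of copies of $M'_1$, so every $M'_k$ is finite over $\OO(X')$. Choose $k$ such that $M'_k$ contains the generalized kernel of $\mu(\theta+n)$. This operator is then invertible on $Q=M'/\HH'M'_k$. By \eqref{eq:CO} the $x_j$ have no common kernel on $Q$. They act locally nilpotently, so $Q=0$.

Filter $M'$ by $F_i\HH'\cdot M'_k$. Then $\gr M'$ is generated over $\OO(T^*X')$ by $M'_k$, which is killed by the $\zeta_i$ and the $x_j^k$. So $\Ch(M')\subset T^*_ZX$. Some finitely generated submodule of $M$ restricts to $M'$. It equals $M$, because the translates of $X'$ cover $WZ$. Hence $M\in\CC_Z$.
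\end{proof}

By a \emph{connection} we mean a $\dd(Z)$-module that is finite over $\OO(Z)$.

\begin{cor}\label{cor:standard}
If $E$ is a connection then $\Delta(E)\in\CC_Z$. Every $M\in\CC_Z$ has a finite filtration whose factors are quotients of such modules.
\end{cor}

\begin{proof}
Filter $\Delta(E)$ by $F_i\HH\cdot(1\otimes E)$. The associated graded module is a quotient of $\kk W\otimes\OO(Z)[\eta]\otimes_{\OO(Z)}E$, which is supported on $W\cdot T^*_ZX$. If $0\ne M\in\CC_Z$, then $M^\natural$ is a non-zero connection and the adjunction map $\Delta(M^\natural)\to M$ is non-zero. Pass to its cokernel and repeat. The process stops because $M$ is Noetherian.
\end{proof}

The next statement does not involve a choice of $Z$.

\begin{cor}\label{cor:algebraic}
Every endomorphism $s$ of a holonomic $\HH$-module $M$ is killed by a non-zero polynomial.
\end{cor}

\begin{proof}
The $\kk[s]$-torsion submodule of $M$ is finitely generated over $\HH$, so a single polynomial kills it. It remains to rule out a non-zero torsion-free $M$. Let $Z$ be a component of its support. Shrink so that the support is $WZ$, then apply Lemma~\ref{lem:chart}. Now $M^\natural$ is a non-zero connection without $\kk[s]$-torsion. This is impossible, since the endomorphism algebra of a connection on a connected variety embeds in that of a fibre.
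\end{proof}

\section{Open embeddings}

In this section we prove Theorem~\ref{thm:open}. We discard the components of $X$ on which $f$ vanishes identically, so that $\HH\subset\HH_f$. A holonomic module is a finite sum of cyclic ones, so it suffices to treat a holonomic module $M=\HH_fm$.

\subsection{The module $M[s]f^s$}

Conjugation $P\mapsto f^{-s}Pf^s$ is an automorphism $\tau$ of $\HH_f[s]$. It fixes $s$, $W$ and functions, and sends $D_v$ to $D_v+s\,v(f)/f$. Let $M[s]f^s$ be the twist of $M[s]$ by $\tau$. The bijection
\[
u\colon a(s)f^s\longmapsto f^{-1}a(s-1)f^s,\qquad a(s)\in M[s],
\]
commutes with $\HH$ and satisfies $[s,u]=u$. Thus $M[s]f^s$ is a module over
\[
B=\HH\otimes\kk\langle s,u\rangle/(su-us-u)=\bigoplus_{k\ge0}\HH[s]u^k.
\]
Let $I\subset B$ be the annihilator of $mf^s$. Extend the order filtration to $\HH[s]$ by giving $s$ order one, and write $\sigma$ for the symbol. Put
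\[
V=T^*X\times\A^2_{s,u},\qquad\oB=\OO(V)\rtimes W.
\]
The algebra $\oB$ is bigraded by order and by degree in $u$. We give $V$ the product Poisson structure with $\{s,u\}=u$. The open set $V^\circ=(u\ne0)$ is then $T^*(X\times\mathbb G_m)$, with symplectic form
\[
\Omega=d\alpha+ds\wedge du/u.
\]

\subsection{A family of filtrations}

The \emph{terms} of $0\ne P=\sum P_ku^k\in B$ are the elements $\sigma(P_k)u^k\in\oB$ with $P_k\neq0$. They have bidegree $(\ord P_k,k)$. For real $r\ge0$, give bidegree $(i,k)$ the weight $i+rk$, and let $\ini_rP$ be the sum of the terms of greatest weight. Among these, let $\ini_{r+}P$ be the term with largest $k$. If $r>0$, let $\ini_{r-}P$ be the one with smallest $k$. Finally, let $\ini_{\infty-}P$ be the term with largest $k$ among all terms of $P$.

Each of these maps $\ini_\rho$ is the symbol map of an algebra filtration on $B$ with associated graded $\oB$. For $\rho=r\pm$, including $\infty-$, the filtration is indexed by $\mathbb N^2$ with a well-ordering compatible with addition. Let $I_\rho\subset\oB$ be the left ideal spanned by the $\ini_\rho P$ with $P\in I$, and set
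\[
\Sigma_\rho=\Supp\oB/I_\rho\subset V.
\]

\begin{lem}\label{lem:fan}
For $0\le r<\infty$, we have $I_{r'}=I_{r+}$ for all $r'>r$ close enough to $r$. For $0<r\le\infty$, we have $I_{r'}=I_{r-}$ for all $r'<r$ close enough to $r$.
\end{lem}

\begin{proof}
Let $\rho=r\pm$. Choose finitely many $G_j\in I$ such that the $\ini_\rho G_j$ generate $I_\rho$. For $r'$ close to $r$ on the relevant side, $\ini_{r'}G_j=\ini_\rho G_j$ for all $j$. Hence $I_\rho\subset I_{r'}$.

Conversely, let $0\ne P\in I$. We show that $\ini_{r'}P\in I_\rho$ by induction on the bidegree of $\ini_\rho P$. Write $\ini_\rho P=\sum\bar a_j\ini_\rho G_j$, with bihomogeneous $\bar a_j$ of the appropriate bidegrees. Lift each non-zero $\bar a_j$ to an element $a_j\in B$ having it as its only term. Then $P'=\sum a_jG_j\in I$ satisfies
\[
\ini_{r'}P'=\ini_\rho P'=\ini_\rho P.
\]
So $P-P'$ is either zero or covered by the induction hypothesis. The $r'$-weight of $P'$ is at most that of $P$. Therefore $\ini_{r'}P$ equals $\ini_{r'}P'$, or $\ini_{r'}(P-P')$, or their sum.
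\end{proof}

The ideal $I_{r+}$ is the associated graded of $I_r$ for the filtration by degree in $u$. For $0<r<\infty$, the ideal $I_{r-}$ is its associated graded for the filtration by order. Denote points of $T^*X$ by $\xi$. Then \eqref{eq:lim} gives
\begin{align}
\Sigma_{r+}&=\lim\Sigma_r\quad\text{for the action }t\cdot(\xi,s,u)=(\xi,s,tu),\label{eq:plus}\\
\Sigma_{r-}&=\lim\Sigma_r\quad\text{for the action }t\cdot(\xi,s,u)=(t\xi,ts,u).\label{eq:minus}
\end{align}

\subsection{Isotropy}

Call a closed subset $\Sigma\subset V$ \emph{admissible} if $\Omega$ vanishes on $\Sigma\cap V^\circ$ and $d\alpha$ vanishes on $\Sigma\cap(s=u=0)$. By Lemma~\ref{lem:forms}(ii), closed subsets of admissible sets are admissible.

\begin{prop}\label{prop:walk}
The set $\Sigma_{\infty-}$ is admissible.
\end{prop}

\begin{proof}
\textit{Step 1: $\Sigma_0$ is admissible.} A central element of $\oB$ lying in $I_0$ vanishes on $\Sigma_0$. One such element is $fu-1$. Next, $\Ch(M)\subset T^*X_f$ is cut out by invariant functions $a=\sigma(P)$, where $P\in\HH_f$ and $Pm=0$. For $l\gg0$ the element $f^l\tau^{-1}(P)$ lies in $I$, and its symbol is $f^la(\xi-s\,d\log f)$. Hence $\Sigma_0$ lies in the image of
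\[
\Ch(M)\times\A^1\to V^\circ,\qquad(\xi,s)\mapsto(\xi+s\,d\log f,\ s,\ 1/f).
\]
This map pulls $\alpha+s\,du/u$ back to $\alpha$. Since $M$ is holonomic, $\Omega$ vanishes on the image.

\smallskip
\textit{Step 2: if $\Sigma_r$ is admissible then so is $\Sigma_{r+}$.} We apply \eqref{eq:plus} to each component $C$ of $\Sigma_r$. If $u=0$ on $C$ then $\lim C=C$. Otherwise, let $\Gamma\subset V\times\A^1$ be the irreducible family that defines $\lim C$. On $\Gamma$ we have $\Omega=ds\wedge dt/t$ generically, so $\Omega\wedge dt=0$. By Lemma~\ref{lem:forms}(i), $\Omega$ vanishes on $(\lim C)\cap V^\circ$.

Let $C'$ be the closure of the image of $C$ in $T^*X\times\A^1_s$, so that $\lim C\subset C'\times\A^1_u$. It remains to see that $d\alpha$ vanishes on $C'\cap(s=0)$. On $C$ we have $d\alpha=-ds\wedge du/u$. If $s=0$ on $C$, then $d\alpha$ vanishes on $C'$. If not, then $d\alpha\wedge ds$ vanishes on $C'$ and Lemma~\ref{lem:forms}(i) applies.

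\smallskip
\textit{Step 3: if $0<r<\infty$ and $\Sigma_{r-}$ is admissible then so is $\Sigma_r$.} For irrational $r$ we have $I_r=I_{r-}$. So assume $r\in\frac1q\mathbb Z$ for a positive integer $q$. The set $\Sigma_r$ is stable under $(\xi,s,u)\mapsto(t^q\xi,t^qs,t^{qr}u)$. Hence $\Sigma_r\cap(u=0)$ is stable under the action in \eqref{eq:minus}, and so lies in $\Sigma_{r-}$.

It remains to show that each component $C$ of $\Sigma_r\cap V^\circ$ is isotropic. Let $K$ be its pointwise stabilizer, and let $L$ be the component of $(V^\circ)^K$ containing $C$. Then $L$ is a closed symplectic subvariety of $V^\circ$, stable under the action in \eqref{eq:minus}. The limit of $C$ in $V^\circ$ lies in $L\cap\Sigma_{r-}$, so it is isotropic in $L$. Therefore
\begin{equation}\label{eq:half}
\dim C=\dim\lim C\le\tfrac12\dim L.
\end{equation}

We claim that $C$ is coisotropic in $L$. Let $R=\bigoplus_{i,k}F_i(\HH[s])u^k\hbar^i$, so that $R/\hbar R=\oB$. Since $\OO(V)^W$ is central in $\oB$, the bracket induced on it by $R$ is independent of lifts. It may be computed away from the reflection hypersurfaces, where $\sH_X=\dd_\omega\rtimes W$. So it is the given Poisson bracket.

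Let $E_\lambda\subset B/I$ be the image of the elements of $r$-weight at most $\lambda$, and put
\[
E=\bigoplus_{\lambda\in\frac1q\mathbb Z}E_\lambda\hbar^\lambda.
\]
Let $Pu^k\hbar^i\in R$ act on $E$ as $Pu^k\hbar^{i+rk}$. Then $E$ has no $\hbar$-torsion, and is generated over $R$ by the elements $\hbar^{j/q}$ with $0\le j<q$. The powers of $\hbar^{1/q}$ filter $E/\hbar E$ with $q$ factors, each isomorphic to $\oB/I_r$. By Lemma~\ref{lem:Gabber}, the ideal $J\subset\OO(V)^W$ of functions vanishing on $\Sigma_r$ satisfies $\{J,J\}\subset J$.

Let $p\in C$ be general, so that $W_p=K$ and $\Sigma_r$ is smooth at $p$. Identify $T_p^*L$ with the $K$-invariant covectors at $p$; this respects the Poisson tensors. Suppose $\gamma\in T^*_pL$ kills $T_pC$. Choose a function $g$ vanishing on $\Sigma_r$, with $d_pg=\gamma$ and with $dg=0$ at the other points of $Wp$. Then $|K|^{-1}\sum_{w\in W}w(g)$ lies in $J$ and has differential $\gamma$ at $p$. Since $\{J,J\}\subset J$, the claim follows. By \eqref{eq:half}, $C$ is Lagrangian in $L$, and hence isotropic.

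\smallskip
\textit{Conclusion.} Suppose that some $\Sigma_{r'}$ is not admissible, and let $r$ be the infimum of such $r'$. Then $\Sigma_r$ is admissible: use Step~1 if $r=0$, and Lemma~\ref{lem:fan} with Step~3 if $r>0$. Step~2 and Lemma~\ref{lem:fan} now contradict the choice of $r$. So every $\Sigma_{r'}$ is admissible, and $\Sigma_{\infty-}=\Sigma_{r'}$ for $r'\gg0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:open}}

Let $N_k=\HH[s]u^k(mf^s)=\HH[s](f^{-k}mf^s)$. Then $N_0\subset N_1\subset\cdots$, and $u^{k-1}$ identifies $Q=N_1/N_0$ with $N_k/N_{k-1}$ for $k\ge1$. Give these cyclic $\HH[s]$-modules the filtrations induced by order; the identifications preserve them. By the definition of $\ini_{\infty-}$, we have $\oB/I_{\infty-}=\gr N_0\oplus\bigoplus_{k\ge1}\gr(N_k/N_{k-1})$. As a $\oB$-module, this is an extension of $\gr N_0$ by $(\gr Q)[u]$. Thus
\begin{equation}\label{eq:infty}
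\Sigma_{\infty-}=(\Supp\gr N_0\times\{0\})\ \cup\ (\Supp\gr Q\times\A^1_u).
\end{equation}

By Proposition~\ref{prop:walk}, $\Omega$ vanishes on $\Supp\gr Q\times\mathbb G_m$. Hence both $ds$ and $d\alpha$ vanish on $\Supp\gr Q$. This set is conic, so $s=0$ on it. It follows that $\gr Q$ is finitely generated over $\gr\HH$ and that $Q$ is a holonomic $\HH$-module. Corollary~\ref{cor:algebraic} gives $0\ne b\in\kk[s]$ with $b(s)Q=0$, that is,
\begin{equation}\label{eq:b}
b(s)f^{-1}mf^s\in\HH[s]\,mf^s.
\end{equation}

Evaluation $a(s)f^s\mapsto f^{-k}a(-k)$ is an $\HH$-linear map $M[s]f^s\to M$. Applied to \eqref{eq:b}, it shows that $f^{-k-1}m\in\HH f^{-k}m$ for all $k\gg0$. Since $M=\bigcup_k\HH f^{-k}m$, we get $M=\HH f^{-k}m$ for some $k$. So $M$ is finitely generated over $\HH$, and is a quotient of $N_0/(s+k)N_0$. Therefore
\[
\Ch(M)\subset(\Supp\gr N_0)\cap(s=0),
\]
where the singular support is now taken over $\HH$. The right side is isotropic by \eqref{eq:infty} and Proposition~\ref{prop:walk}. \qed

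\section{Preservation of holonomicity}

We now prove Theorems~\ref{thm:criterion} and~\ref{thm:main}. The $\OO$-constructible complexes form a triangulated subcategory. It is defined by a local condition and is stable under twisting by line bundles.

\begin{lem}\label{lem:pull}
For any morphism $\psi\colon Y\to X$ of smooth varieties, $L\psi^*$ preserves $\OO$-constructibility.
\end{lem}

\begin{proof}
Let $M$ be $\OO$-constructible and let $Z\subset Y$ be irreducible and closed. Choose a smooth dense open subset $S$ of $\overline{\psi(Z)}$ on which the derived pull-back of $M$ has coherent cohomology. This pull-back is a perfect complex. Hence so is its pull-back to the dense open subset $Z\cap\psi^{-1}(S)$ of $Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

We may assume that $X$ is affine. Let $M$ be a holonomic module and $Z$ an irreducible closed subvariety. Choose invariants $f_1,\dots,f_l$ that cut out $WZ$, and form the complex
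\[
M\to\bigoplus_iM_{f_i}\to\bigoplus_{i<j}M_{f_if_j}\to\cdots.
\]
It has the same derived restriction to $Z$ as $M$. Its cohomology is supported on $WZ$, and is holonomic by Theorem~\ref{thm:open}. By Lemma~\ref{lem:chart} and Proposition~\ref{prop:local}, the restriction has coherent cohomology after shrinking. So holonomic modules, and hence holonomic complexes, are $\OO$-constructible.

Conversely, let $M$ be an $\OO$-constructible complex with cohomology supported on a $W$-stable closed set $S$. We use Noetherian induction on $S$, the empty case being trivial. Let $Z$ be a component of $S$. Choose an invariant $f$, non-zero on $Z$, such that over $X_f$ we have $S=WZ$, there is a chart for $Z$, and the derived restriction of $M$ to $Z$ has coherent cohomology.

Suppose that $N=H^a(M_f)$ is the lowest non-zero cohomology module of $M_f$. Then $N^\natural$ is the cohomology of that restriction in degree $a-n$, where $n$ is the codimension of $Z$. By Proposition~\ref{prop:local}, $N$ lies in $\CC_Z$ and its derived restriction to $Z$ has coherent cohomology. We can therefore repeat the argument with the truncation of $M_f$ to degrees greater than $a$.

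Thus $M_f$ has holonomic cohomology over $\HH_f$, and hence over $\HH$ by Theorem~\ref{thm:open}. By the first part, $M_f$ is $\OO$-constructible on $X$. So the cone of $M\to M_f$ is $\OO$-constructible. It is supported on $S\cap(f=0)$, and is holonomic by induction. Hence so is $M$. \qed

\subsection{Tensoring with a bimodule}

\begin{prop}\label{prop:kernel}
Let $\HH_X$ and $\HH_Y$ be Cherednik algebras of affine varieties. Let $T$ be an $(\HH_X,\HH_Y)$-bimodule that is $\OO$-constructible on $X\times Y$. Then $T\otimes^L_{\HH_Y}M$ lies in $D^b_{\Hol}(\HH_X)$ for every holonomic $\HH_Y$-module $M$.
\end{prop}

\begin{proof}
The complex is bounded by (F1). We use Noetherian induction on $\Supp M$. Let $Z$ be a component of the support. By Lemma~\ref{lem:chart}, there is an invariant $f$, non-zero on $Z$, such that over $Y_f$ there is a chart for $Z$ and $M_f\in\CC_Z$. The kernel and cokernel of $M\to M_f$ are holonomic by Theorem~\ref{thm:open}, and have smaller support. So it suffices to treat $M_f$. After replacing $Y$ by $Y_f$ and $T$ by $T\otimes_{\HH_Y}(\HH_Y)_f$, it is enough to prove the claim for all $M\in\CC_Z$, where $Z$ has a chart.

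First let $M=\Delta(E)$ for a connection $E$. We check that $T\otimes^L_{\HH_Y}M$ is $\OO$-constructible. Let $S\subset X$ be irreducible and closed, and shrink $X$ so that $S$ has a chart. Since $P_Z$ is free over $\dd(Z)$,
\[
\OO(S)\otimes^L_{\OO(X)}T\otimes^L_{\HH_Y}\Delta(E)\cong G\otimes^L_{\dd(Z)}E,
\qquad G={}_SP\otimes^L_{\HH_X}T\otimes^L_{\HH_Y}P_Z.
\]
Here $G$ is a complex of $(\dd(S),\dd(Z))$-bimodules. Using the volume form $dz_1\wedge\dots\wedge dz_d$ on $Z$, we view it as a complex of $\dd(S\times Z)$-modules. By (F1), its underlying complex of $\OO$-modules is the derived restriction of $T$ to $S\times Z$. So $G$ is holonomic, by Lemma~\ref{lem:pull} and Theorem~\ref{thm:criterion} for the trivial group. Tensoring with a connection does not enlarge singular support, so $G\otimes_{\OO(Z)}E$ is holonomic too. Its direct image along $S\times Z\to S$ is
\[
(G\otimes_{\OO(Z)}E)\otimes^L_{\dd(Z)}\OO(Z)\cong G\otimes^L_{\dd(Z)}E.
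\]
This is holonomic by (F4), so its cohomology is $\OO$-coherent on a dense open subset of $S$. Theorem~\ref{thm:criterion} now shows that $T\otimes^L_{\HH_Y}\Delta(E)$ is holonomic.

Finally, we show that $\Tor_i^{\HH_Y}(T,M)$ is holonomic for all $M\in\CC_Z$, by induction on $i$ starting from $i=-1$. A similar induction is used for Ext-groups in \cite[\S9]{BET}. By Corollary~\ref{cor:standard}, we may assume that $M=\Delta(E)/N$ with $N\in\CC_Z$. In the exact sequence
\[
\Tor_i^{\HH_Y}(T,\Delta(E))\to\Tor_i^{\HH_Y}(T,M)\to\Tor_{i-1}^{\HH_Y}(T,N)
\]
the outer terms are holonomic, and hence so is the middle one.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Since $\sH_X$ is flat over $\OO_X$, the complex of $\OO_Y$-modules underlying $\varphi^!N$ is a shift of $L\varphi^*N$. So $\varphi^!$ preserves holonomicity, by Theorem~\ref{thm:criterion} and Lemma~\ref{lem:pull}.

For $\varphi_+$, we may assume that $X$ is affine and that $M$ is a holonomic module. The \v Cech spectral sequence of a finite cover of $Y$ by $W$-stable affine open sets reduces us to the case where $Y$ is affine too. A free resolution of $M$ then gives
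\[
\varphi_+M=T\otimes^L_{\HH_Y}M,\qquad T=\Gamma(Y,\sH_{X\leftarrow Y}).
\]
By Proposition~\ref{prop:kernel}, it remains to check that $T$ is $\OO$-constructible on $X\times Y$.

Let $\HH$ be any Cherednik algebra of $(X,W)$. By (F2), $\HH\otimes\HH^{\mathrm{op}}$ is a Cherednik algebra of $(X\times X,W\times W)$. The order filtration is a good filtration on the bimodule $\HH$. By (F1), the singular support is the union of the Lagrangians $\{(\xi,-w\xi)\mid\xi\in T^*X\}$ for $w\in W$. So $\HH$ is holonomic, and therefore $\OO$-constructible on $X\times X$.

Up to a line bundle and the order of the factors, $T$ is the pull-back of such a bimodule $\HH$ along $\varphi\times\mathrm{id}$. This agrees with the derived pull-back, because $\HH$ is flat over $\OO(X)$. Lemma~\ref{lem:pull} completes the proof. \qed

\begin{remark}\label{rem:glue}
The melys condition and the formula for $\varphi^*\bc$ serve only to define the action of $\sH_Y$ on the transfer bimodules. When $\varphi$ maps a component of $Y$ into a reflection hypersurface, the local actions of \cite[\S3]{BET} need not glue. For example, let $X$ be the total space of a line bundle of non-zero degree on $Y=\mathbb P^1$, and let $\varphi$ be the zero section. Let $W=\{\pm1\}$ act on the fibres, and take $\omega=0$ and $\bc=1/2$. By \eqref{eq:Dunkl}, the ideal of $Y$ is an $\sH_X$-submodule of $\OO_X$. Its pull-back is the conormal bundle of $Y$, which admits no connection.

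This concerns the definition of the functors rather than their effect on holonomicity. Our proof covers every case in which they are defined. Being local on $X$ and $Y$, it applies equally if $\sH_Y$ is replaced by a sheaf of algebras that is only locally a Cherednik algebra.
\end{remark}

\end{document}
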